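\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,enumitem,mathtools,hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Ll{\mathcal L}
\newcommand\Rr{\mathcal R}
\newcommand\M{\mathrm M}
\newcommand\BV{\mathrm{BV}}
\newcommand\loc{\mathrm{loc}}
\newcommand\Dc{D^{\mathrm c}}
\newcommand\sing{^{\mathrm s}}
\newcommand\eps{\varepsilon}
\newcommand\intd{\mathop{}\!\mathrm{d}}
\newcommand\mres{\mathbin{\llcorner}}

\begin{document}

\title{A one-sided square function diverges on the Cantor part of the gradient}
\author{Claude}
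\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a function of bounded variation in $\R^d$.
We show that at $|\Dc f|$-a.e.\ point the normalized amounts by which the averages of $f$ exceed $f^*$ are not square summable over the scales.
Nothing is assumed about the blow-ups of $f$, and the exponent two is optimal.
The averages may be taken along a lacunary sequence of radii and with respect to any centered nondegenerate probability measure with $d+1$ moments.
For integrable kernels with these moments we characterize the kernels and sets of radii for which the maximal function exceeds $f^*$ at $|\Dc f|$-a.e.\ point.
For the semigroups $e^{-t(-\Delta)^{\alpha/2}}$ this happens exactly when $\alpha\ge1$.
\end{abstract}

\section{Introduction}

For $f\in L^1_\loc(\R^d)$ and $0<R\le\infty$ consider the centered maximal function
\[
\M_{<R}f(x)\coloneqq\sup_{0<r<R}\frac1{\Ll(B(x,r))}\int_{B(x,r)}f,\qquad \M\coloneqq\M_{<\infty}.
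\]
After Kinnunen \cite{Kin} had proved Sobolev bounds for $p>1$, Haj\l asz and Onninen \cite{HO} asked whether $\|\nabla\M|f|\|_1\le C\|\nabla f\|_1$.
This was proved for $d=1$ by Kurka \cite{Kur} and, in recent preprints, for $d=2$ by OpenAI \cite{OAI} and for all $d\ge2$ by Long \cite{Long}.
Kurka and Long also treat functions of bounded variation.

A maximal function can be more regular than the original function.
Aldaz and P\'erez L\'azaro \cite{APL} showed that the uncentered maximal function of $f\in\BV(\R)$ is absolutely continuous.
The centered one can inherit jumps, so for it the question concerns the Cantor part $\Dc f$.
The answer depends on the contact set $\{\M f=f^*\}$, where $f^*$ is the precise representative.
Gonz\'alez-Riquelme and Kosz \cite{GK} showed that this set is $|\Dc f|$-null for the Cantor function and related functions.
Lahti and Weigt \cite[Theorem 1.1]{LW} proved that for all $f\in\BV(\R^d)$ and $R>0$,
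\begin{equation}\label{eq:LW}
|\Dc f|(A\cap\{\M_{<R}f=f^*\})=0,
\end{equation}
where $A$ is the set of points at which $f$ has a non-concave blow-up.
They note that $A$ can be $|\Dc f|$-null, by an example of Preiss, and ask whether it can be replaced by $\R^d$ \cite[Remark 1.7]{LW}.

Here we determine by how much the averages of an arbitrary BV function must exceed $f^*$ on the Cantor part, and which averages do so.
We call a Borel probability measure $\mu$ on $\R^d$ a \emph{kernel} if $\int|y|^{d+1}\intd\mu(y)<\infty$.
A kernel is \emph{balanced} if $\int y\intd\mu(y)=0$ and $\mu$ is not supported in a hyperplane.
Examples are the uniform measures on centered balls, cubes and spheres, the Gaussian, and $\frac1{2d}\sum_i(\delta_{e_i}+\delta_{-e_i})$.
Put
\[
T_rf(x)\coloneqq\int f^*(x+ry)\intd\mu(y)-f^*(x).
\]
For each $r>0$ this is defined $|Df|$-almost everywhere, see Section~\ref{sec:sections}.

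\begin{theorem}\label{thm:main}
Let $\mu$ be a balanced kernel and let $r_k\searrow0$ with $\inf_kr_{k+1}/r_k>0$.
Then for every $f\in\BV(\R^d)$,
\begin{equation}\label{eq:main}
\sum_{k=1}^\infty\biggl(\frac{(T_{r_k}f(x))_+}{r_k^{1-d}|Df|(B(x,r_k))}\biggr)^2=\infty
\qquad\text{for $|\Dc f|$-a.e.\ }x.
\end{equation}
\end{theorem}

For balls, all terms with $r_k<R$ vanish on $\{\M_{<R}f=f^*\}$.
So \eqref{eq:LW} with $A=\R^d$ is the qualitative content of one special case.
The theorem also gives the exact rate.

\begin{corollary}\label{cor:rate}
Let $\mu$ be a balanced kernel.
Let $\omega:(0,1]\to(0,\infty)$ be increasing, with $\omega(0+)=0$ and $\omega(r)/\sqrt r$ decreasing.
Then
\[
\limsup_{k\to\infty}\frac{T_{2^{-k}}f(x)}{2^{-k}\omega(2^{-k})}=\infty
\qquad\text{for all $f\in\BV(\R^d)$ and $|\Dc f|$-a.e.\ }x
\]
if and only if $\int_0^1\omega(r)^2\intd r/r<\infty$.
Moreover, Theorem~\ref{thm:main} fails if the exponent $2$ is replaced by any larger one.
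\end{corollary}

For instance, $\limsup_{R\to0}R^{-1}|\log R|^a(\M_{<R}f-f^*)=\infty$ holds $|\Dc f|$-a.e.\ if $a>1/2$.
The example in Section~\ref{sec:smooth} shows that this can fail for $a=1/2$.

The geometric assumptions in Theorem~\ref{thm:main} are needed even for the qualitative conclusion.
We say that $\Rr\subset(0,\infty)$ has \emph{bounded gaps} if for some $c>0$ it meets $[cr,r]$ for all small $r$.
Consider the property
\begin{equation}\label{eq:P}
\text{for all $f\in\BV(\R^d)$ and $|\Dc f|$-a.e.\ $x$ there is $r\in\Rr$ with $T_rf(x)>0$.}
\end{equation}

\begin{theorem}\label{thm:char}
Let $\mu$ be a kernel and let $\Rr\subset(0,\infty)$.
\begin{enumerate}
\item If $\Rr$ has bounded gaps, then \eqref{eq:P} holds if and only if $\mu$ is balanced.
\item Suppose that $\widehat\mu(\xi)\to0$ as $|\xi|\to\infty$, as is the case when $\mu$ has a density.
Then \eqref{eq:P} holds if and only if $\mu$ is balanced and $\Rr$ has bounded gaps.
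\end{enumerate}
In the negative cases, \eqref{eq:P} fails for a continuous $f\ge0$ with compact support.
\end{theorem}

Some restriction on the tails of $\mu$ is needed as well.
For the stable laws we find the threshold by a second argument.
It lies at the Poisson semigroup $P_r=e^{-r\sqrt{-\Delta}}$, whose kernel has no first moment.

\begin{theorem}\label{thm:poisson}
For every $f\in\BV(\R^d)$,
\begin{equation}\label{eq:poisson}
\limsup_{r\to0}\frac{P_rf(x)-f^*(x)}r=\infty\qquad\text{for $|\Dc f|$-a.e.\ }x.
\end{equation}
For $0<\alpha\le2$, the inequality $\sup_{0<t<R}e^{-t(-\Delta)^{\alpha/2}}f>f^*$ holds $|\Dc f|$-a.e.\ for all $f\in\BV(\R^d)$ and $R>0$ if and only if $\alpha\ge1$.
\end{theorem}

Combining Theorem~\ref{thm:char} with the work of Long gives a regularity statement.

\begin{corollary}\label{cor:sbv}
Let $d\ge2$ and let $K\ni0$ be a bounded open convex set whose boundary is $C^{1,\vartheta}$ for some $\vartheta>0$.
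Let $\M_Kf(x)$ be the supremum of the averages of $|f|$ over $x+rK$, $r>0$.
Then $\Dc\M_Kf=0$ for all $f\in\BV(\R^d)\cap L^1(\R^d)$ if and only if the barycenter of $K$ is the origin.
\end{corollary}

\begin{proof}
We may assume $f\ge0$.
By \cite[Theorem 1.1, Corollary 1.2]{Long}, the function $u=\M_Kf$ has finite variation, and $\Dc u$ is the restriction of $\Dc f$ to the set where $u^*$ and $f^*$ are finite and equal.
Lower semicontinuity gives $u^*\ge u$, and $u$ is continuous if $f$ is continuous with compact support.
Now apply Theorem~\ref{thm:char} with $\Rr=(0,\infty)$.
\end{proof}

Two-sided square functions are a classical way to detect singularity, see Stein and Zygmund \cite{SZ}, Kahane \cite{Kah}, and Gonz\'alez and Nicolau \cite{GN}.
For $d=1$, \eqref{eq:poisson} concerns the conjugate Poisson integral of $Df$, whose size was studied by Jones and Poltoratski \cite{JP}.
A maximal function provides only one-sided information, and here only on a Lebesgue null set.
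As in \cite{LW}, we start from one-dimensional blow-ups and sections.
We then build a Lipschitz approximation by a stopping time, in the manner of David and Semmes \cite{DS} and L\'eger \cite{Leg}, and apply to it a one-sided Littlewood--Paley inequality, Proposition~\ref{prop:LP}.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, Corollary~\ref{cor:rate} and Theorem~\ref{thm:char} in Section~\ref{sec:examples}, and Theorem~\ref{thm:poisson} in Section~\ref{sec:poisson}.

\begin{remark}
We do not know the weakest moment condition under which Theorem~\ref{thm:main} holds, nor whether bounded gaps are necessary for kernels without Fourier decay.
\end{remark}

\section{Preliminaries}

\subsection{Functions of bounded variation}

Our reference for BV functions is \cite{AFP}.
As in \cite{LW}, $\BV(\R^d)$ consists of the real $f\in L^1_\loc(\R^d)$ with $|Df|(\R^d)<\infty$.
The value $f^*(x)$ is the upper limit of the averages over $B(x,r)$ as $r\to0$, and $S_f$ is the set of non-Lebesgue points.
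We write $\Ll$ for Lebesgue measure, and $\beta\sing$ and $\|\beta\|$ for the singular part and the total variation norm of a measure $\beta$.
Then $\Dc f=(Df)\sing\mres(\R^d\setminus S_f)$, and for $|\Dc f|$-a.e.\ $x$,
\begin{equation}\label{eq:infdens}
\lim_{r\to0}r^{-d}|Df|(B(x,r))=\infty.
\end{equation}
We put $B_R=B(0,R)$.
Points are written $x=(x',x_d)$ or $x=(z,t)$, with $\pi(x)=x'$, and $\nabla'$, $D'$ are the derivatives in $x'$.
For $d=1$, $\Ll^{d-1}$ is the unit mass on a point.

For a compact set $E$ define
\[
\sigma=\sigma(f,E)\coloneqq\bigl|Df-e_d\,|Df|\mres E\bigr|.
\]
This measure agrees with $|Df|$ outside $E$, and
\begin{equation}\label{eq:sigma}
\sigma\le2|Df|,\qquad (D_df)_-\le\sigma,\qquad |D'f|\le\sigma,\qquad |Df|-D_df\le2\sigma.
\end{equation}
Suppose $|Df|(E)>0$, and let $x_0\in E$ be a Lebesgue point, with respect to $|Df|$, of $1_E$ and of $\intd Df/\intd|Df|$.
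After a rotation we then have
\begin{equation}\label{eq:density}
\sigma(B(x_0,r))=o\bigl(|Df|(B(x_0,r))\bigr)\qquad\text{as }r\to0.
\end{equation}

\subsection{One-dimensional sections}\label{sec:sections}

Let $f\in\BV_\loc(\R^d)$ and $f_z=f(z,\cdot)$.
We use the following facts from \cite[Section 3.11]{AFP}.
For $\Ll^{d-1}$-a.e.\ $z$ we have $f_z\in\BV_\loc(\R)$, the identity $f^*(z,t)=(f_z)^*(t)$ holds for every $t$, and $Df_z(\{t\})=0$ whenever $(z,t)\notin S_f$.
The measure $D_df$ is the integral over $z$ of the measures $Df_z$.
The same is true of their positive, negative and singular parts.
In particular, for Borel $Z\subset\R^{d-1}$,
\begin{equation}\label{eq:sup}
\int_Z\sup_{a\le t\le b}|f^*(z,t)|\intd z\le\frac1{b-a}\int_{Z\times[a,b]}|f|+|Df|(Z\times[a,b]).
\end{equation}
If $f\in\BV(\R^d)$, then $\|f(\cdot+ry)-f\|_1\le r|y|\,\|Df\|$.
Apply \eqref{eq:sup} to $f(\cdot+ry)$ and integrate with respect to $\mu$.
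It follows that $T_rf$ is given by an absolutely convergent integral at every point of almost every line parallel to a coordinate axis, and hence $|Df|$-almost everywhere.

\begin{lemma}\label{lem:hit}
Let $Q=Z\times[a,b]$ be a compact box, and let $f_j\in\BV(\R^d)$ converge in $L^1(Q)$ to $\gamma(x_d)$, where $\gamma$ is not a.e.\ constant on $(a,b)$.
If $E_j$ are compact and $|Df_j|(Q\setminus E_j)\to0$, then $\Ll^{d-1}(Z\setminus\pi(E_j\cap Q))\to0$.
\end{lemma}

\begin{proof}
Let $Z_j=Z\setminus\pi(E_j\cap Q)$.
The Poincar\'e inequality on the segments above $Z_j$ gives
\[
\Ll^{d-1}(Z_j)\inf_{\lambda\in\R}\int_a^b|\gamma-\lambda|\le\|f_j-\gamma\|_{L^1(Q)}+(b-a)|Df_j|(Q\setminus E_j).\qedhere
\]
\end{proof}

Let $Q(x,s)\subset B(x,s)$ be the closed axis-parallel cube with center $x$ and diameter $s$.
We call a compact set $E$ \emph{thick} in $Q=Q(x,s)$ if $\Ll^{d-1}(\pi(E\cap Q))\ge\frac12\Ll^{d-1}(\pi(Q))$.

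\begin{lemma}\label{lem:sample}
If $E$ is thick in $Q(x,s)$, there is a probability measure $m$ on $E\cap Q(x,s)$ such that for all $w\in\BV_\loc(\R^d)$ and $a\in\R^d$,
\[
\int|w^*(p+a)|\intd m(p)\le C_d\,s^{-d}\Bigl(\int_{B(x+a,s)}|w|+s|Dw|(B(x+a,s))\Bigr).
\]
\end{lemma}

\begin{proof}
Send each $z\in\pi(E\cap Q(x,s))$ to the lowest point of $E\cap Q(x,s)$ with projection $z$.
This is a Borel map.
Let $m$ be the image of normalized Lebesgue measure and apply \eqref{eq:sup} to $w(\cdot+a)$.
\end{proof}

\subsection{A one-sided Littlewood--Paley inequality}

Until the end of Section~\ref{sec:main}, $\mu$ is a balanced kernel and $0<c\le1/2$ is fixed.
Implicit constants may depend on $d$, $\mu$ and $c$.
A \emph{scale set} is a set $\Rr=\{r_k:k\in\Z\}\subset(0,\infty)$ with $c\le r_{k+1}/r_k\le1/2$ for all $k$.

\begin{proposition}\label{prop:LP}
For every scale set $\Rr$ and every real $h\in W^{1,2}(\R^d)$,
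\[
\|\nabla h\|_2^2\lesssim\sum_{r\in\Rr}r^{-2}\|(T_rh)_+\|_2^2+\|\nabla'h\|_2^2.
\]
\end{proposition}

\begin{proof}
The Fourier multiplier of $-T_r$ is $\psi(r\xi)$, where $\psi(\xi)=\int(1-e^{i\xi\cdot y})\intd\mu(y)$.
Since $\mu$ is balanced, $|\psi(\xi)|\lesssim\min\{1,|\xi|^2\}$, and there is $a>0$ such that $\operatorname{Re}\psi(\xi)\gtrsim1$ for $ca\le|\xi|\le a$.
Define real functions $h_r$ by $\widehat{h_r}=\widehat h\,1_{\{ca\le r|\xi|\le a\}}$.
These annuli cover $\R^d\setminus\{0\}$, so
\begin{equation}\label{eq:pieces}
\|\nabla h\|_2^2\lesssim\sum_{r\in\Rr}r^{-2}\|h_r\|_2^2,\qquad \|h_r\|_2^2\lesssim-\langle T_rh,h_r\rangle.
\end{equation}

Next we majorize $h_r$ by a function that varies slowly in $x_d$.
Fix a Schwartz function $\eta\ge0$ on $\R$ with $\eta\ge1$ on $[0,1]$ and $\widehat\eta$ supported in $[-1,1]$.
For an integer $K\ge1$ put
\[
\Psi_r(z,t)=\sum_{n\in\Z}b_n(z)\,\eta\Bigl(\frac t{Kr}-n\Bigr),\qquad b_n(z)=\sup_{nKr\le t\le(n+1)Kr}|h_r(z,t)|.
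\]
Then $\Psi_r\ge|h_r|$, and $\widehat{\Psi_r}$ is supported in $\Sigma_r=\{Kr|\xi_d|\le1\}$.
The Sobolev inequality on intervals of length $r$ yields
\[
\|\Psi_r\|_2^2\lesssim Kr\int\sum_nb_n(z)^2\intd z\lesssim K\bigl(\|h_r\|_2^2+r^2\|\partial_dh_r\|_2^2\bigr)\lesssim K\|h_r\|_2^2.
\]
Write $-\langle T_rh,h_r\rangle=\langle T_rh,\Psi_r-h_r\rangle-\langle T_rh,\Psi_r\rangle$.
Since $0\le\Psi_r-h_r\le2\Psi_r$, the Cauchy--Schwarz inequality and \eqref{eq:pieces} give
\[
\|h_r\|_2^2\lesssim K\|(T_rh)_+\|_2^2+K\int_{\Sigma_r}|\psi(r\xi)|^2|\widehat h(\xi)|^2\intd\xi.
\]
From $|\psi(r\xi)|^2\lesssim\min\{1,r^4|\xi'|^4\}+r^4\xi_d^4$ we get
\[
\sum_{r\in\Rr:\ \xi\in\Sigma_r}r^{-2}|\psi(r\xi)|^2\lesssim|\xi'|^2+K^{-2}\xi_d^2.
\]
Altogether,
\[
\|\nabla h\|_2^2\lesssim K\sum_{r\in\Rr}r^{-2}\|(T_rh)_+\|_2^2+K\|\nabla'h\|_2^2+K^{-1}\|\partial_dh\|_2^2.
\]
For large $K$ the last term is absorbed.
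\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We work with triples $(f,E,\Rr)$.
Here $f\in\BV(\R^d)$, $\Rr$ is a scale set, and $E\subset\R^d\setminus S_f$ is a compact set at each point of which \eqref{eq:infdens} holds and all $T_rf$, $r\in\Rr$, are defined.

\begin{definition}
A sequence of triples $(f_j,E_j,\Rr_j)$ is \emph{admissible} if for some $\Lambda$, with $\sigma_j=\sigma(f_j,E_j)$,
\begin{align}
&|Df_j|(B_R)\le\Lambda R^d\quad\text{for all $j$ and all }R\ge1,\label{eq:A1}\\
&\sigma_j(B_R)\to0\quad\text{for every }R,\label{eq:A2}\\
&\delta_j\coloneqq\sup_{x\in E_j}\sum_{r\in\Rr_j,\ r\le1}\biggl(\frac{(T_rf_j(x))_+}{r^{1-d}|Df_j|(B(x,r))}\biggr)^2\to0.\label{eq:A3}
\end{align}
\end{definition}

When we replace $f$ by $af(x_0+t\,\cdot)+b$ with $a>0$ and $0<t\le1$, we also replace $E$ by $(E-x_0)/t$ and $\Rr$ by $\Rr/t$.
This removes the terms with $r>t$ from the sum in \eqref{eq:A3} and does not change the others.
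If an admissible sequence is bounded in $L^1(B_1)$, then the Poincar\'e inequality on the balls $B_{2^k}$ gives, with a constant independent of $j$,
\begin{equation}\label{eq:growth}
\int_{B_R}|f_j|\le CR^{d+1},\qquad R\ge1.
\end{equation}

\begin{lemma}\label{lem:concave}
After subtracting constants, an admissible sequence has a subsequence such that $f_j\to\gamma(x_d)$ in $L^1_\loc(\R^d)$ and $|Df_j|\to\gamma'(x_d)\Ll$ locally weakly*, where $\gamma:\R\to\R$ is nondecreasing, concave and Lipschitz.
\end{lemma}

\begin{proof}
By BV compactness we may assume that $f_j\to g$ in $L^1_\loc$.
By \eqref{eq:sigma} and \eqref{eq:A2}, $D'g=0$ and $|Df_j|\to D_dg$.
Thus $g(x)=\gamma(x_d)$ with $\gamma$ nondecreasing, and $\gamma$ grows at most linearly by \eqref{eq:A1}.

Let $0<\tau\le1$ and choose $r_j\in\Rr_j\cap[c\tau,\tau]$.
Along a subsequence, $r_j\to r$.
By \eqref{eq:growth}, the moment condition and dominated convergence, $T_{r_j}f_j\to T_rg$ in $L^1_\loc$.
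We claim that $T_rg\le0$ almost everywhere.

Let $-R<a<R$ be such that $\gamma$ is not constant on $(a,R)$.
Put $Q=[-R,R]^d$ and $Z_j=\pi(E_j\cap Q\cap\{x_d\ge a\})$.
By Lemma~\ref{lem:hit}, $\Ll^{d-1}(\pi(Q)\setminus Z_j)\to0$.
For $z\in Z_j$ and $-R<t<a$ let $b\ge t$ be minimal with $(z,b)\in E_j$.
For almost every $z$, the measure $D(f_j)_z$ has no atom at such a point $b$, and therefore
\begin{align*}
T_{r_j}f_j(z,t)\le{}&T_{r_j}f_j(z,b)+|D(f_j)_z|([t,b))\\
&+\int\bigl(D(f_j)_{z+r_jy'}\bigr)_-\bigl([t,b]+r_jy_d\bigr)\intd\mu(y).
\end{align*}
The segment $\{z\}\times[t,b)$ misses $E_j$.
Integrating and using \eqref{eq:sigma}, we obtain
\[
\int_{Z_j\times(-R,a)}(T_{r_j}f_j)_+\le C_R\Bigl(\sup_{E_j\cap Q}(T_{r_j}f_j)_++\sigma_j(Q)+\int\sigma_j(Q+r_jy)\intd\mu(y)\Bigr).
\]
All three terms tend to zero by \eqref{eq:A1}--\eqref{eq:A3} and dominated convergence.
Hence $T_rg\le0$ a.e.\ in $\{x_d<\sup\operatorname{supp}D\gamma\}$.
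Almost everywhere outside this set $g$ equals its supremum, so the claim follows.

Every mollification $\widetilde\gamma$ of $\gamma$ therefore satisfies $\int\widetilde\gamma(t+ry_d)\intd\mu(y)\le\widetilde\gamma(t)$ for all $t$ and for a sequence of radii $r\to0$.
By linear growth, $|\widetilde\gamma(t+s)-\widetilde\gamma(t)-s\widetilde\gamma'(t)|\le C_ts^2$ for all $s\in\R$.
Dividing by $r^2$ and using $\int y_d\intd\mu=0$, we get $\widetilde\gamma''(t)\int y_d^2\intd\mu\le0$.
So $\gamma$ is concave.
A concave function of linear growth on $\R$ is Lipschitz.
\end{proof}

The main step is to exclude linear limits.

\begin{lemma}\label{lem:linear}
No admissible sequence converges in $L^1_\loc(\R^d)$ to the function $x_d$.
\end{lemma}

We first show that this implies the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Passing to a subsequence and adding large radii, we may assume that the $r_k$ are the small elements of a scale set $\Rr$, for a suitable $c$.
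Suppose that the series in \eqref{eq:main} converges on a set of positive $|\Dc f|$-measure.
By Egorov's theorem there is a triple $(f,E,\Rr)$ with $|Df|(E)>0$ such that the series converges uniformly on $E$.
Rotating $f$ and $\mu$, we may assume \eqref{eq:density} for some $x_0\in E$.

The function $\rho(r)=r^{-d}|Df|(B(x_0,r))$ is bounded on each interval $[1/j,\infty)$ and tends to infinity as $r\to0$.
So there are $t_j\to0$ with $\rho(r)\le2\rho(t_j)$ for all $r\ge t_j$.
The functions
\[
f_j(x)=\frac{f(x_0+t_jx)}{t_j\rho(t_j)}
\]
form an admissible sequence with $|Df_j|(B_1)=1$.
Apply Lemma~\ref{lem:concave}.
The limit $\gamma$ is not constant, so $\lambda\coloneqq\lim_{t\to-\infty}\gamma'(t)=\sup\gamma'$ lies in $(0,\infty)$.

For each integer $n\ge1$ choose $j=j(n)\ge n$ so large that $\|f_j-\gamma\|_{L^1(B_{2n})}+\sigma_j(B_{2n})\le1/n$ and
\[
|Df_j|(B(-ne_d,k))\le2\lambda\Ll(B_k),\qquad k=1,\dots,n.
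\]
The functions $(f_{j(n)}(x-ne_d)-\gamma(-n))/\lambda$ converge to $x_d$ in $L^1_\loc$.
They form an admissible sequence; for \eqref{eq:A1} with $R\ge n$ use $B(-ne_d,R)\subset B_{2R}$.
This contradicts Lemma~\ref{lem:linear}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Suppose that there is such a sequence.
We fix a small $\theta>0$, take $j$ large depending on $\theta$, and mostly omit the index $j$.
Implicit constants may depend on $\Lambda$, but not on $\theta$ or $j$.
We will construct a function $h$ whose gradient is small by Proposition~\ref{prop:LP}, but cannot be small because of a stopping rule.

Let $\phi\in C_c^\infty(B_1)$ be a probability density that is positive on $\overline{B_{1/2}}$, and let $\phi_r=r^{-d}\phi(\cdot/r)$.
Put
\[
u=f-x_d,\qquad U(x,r)=u*\phi_r(x).
\]
Choose $\eps=\eps_j>0$ with $\eps_j\to0$ and $\sigma(B_9)\le\eps^2$.

\medskip\noindent\textbf{Step 1. The stopping scale.}
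Call a pair $(p,r)\in B_8\times(0,1]$ \emph{good} if
\[
|\partial_dU(p,r)|\le\tfrac12\qquad\text{and}\qquad\sigma(B(p,r))\le\eps r^d,
\]
and \emph{bad} otherwise.
Since $u\to0$ in $L^1(B_9)$ and $\sigma(B_9)\le\eps^2$, the supremum of the radii of bad pairs tends to zero as $j\to\infty$.
By \eqref{eq:sigma}, a good pair satisfies
\begin{equation}\label{eq:good}
\tfrac14\le|Df|*\phi_r(p)\le2,\qquad\sigma*\phi_r(p)\lesssim\eps.
\end{equation}
Hence for each $p\in B_8$ the pair $(p,r)$ is bad for all small $r$.
For $p\in E$ this follows from \eqref{eq:infdens}, and for $p\notin E$ from the fact that $\sigma=|Df|$ near $p$.
Define
\[
\ell(x)=\sup\{2r-|x-p|:(p,r)\text{ is bad}\}.
\]
This function is $1$-Lipschitz and positive on $B_8$, and $\sup\ell\to0$.
All pairs $(x,r)$ with $x\in B_8$ and $\ell(x)/2<r\le1$ are good.
By \eqref{eq:good} and \eqref{eq:A1},
\begin{equation}\label{eq:above}
|Df|(B(x,r))\lesssim r^d\qquad\text{for }x\in B_8,\ r\ge\ell(x).
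\end{equation}
There is a smooth function $\widetilde\ell$ on $B_8$ with $\ell\lesssim\widetilde\ell\le\ell$, $|\nabla\widetilde\ell|\lesssim1$ and $|D^2\widetilde\ell|\lesssim1/\ell$.
One can take a multiple of the regularized distance \cite[Chapter VI, Theorem 2]{Stein} from $(x,0)$ to the graph of $\ell$.
Set $s=\theta\widetilde\ell$.
For small $\theta$ this function is $\frac12$-Lipschitz, and so
\begin{equation}\label{eq:fubini}
\int_{\{x\in B_5:\,|x-p|<s(x)\}}\frac{\intd x}{s(x)^d}\quad\text{is $\lesssim1$ for all $p$, and $\gtrsim1$ for $p\in B_4$.}
\end{equation}

\medskip\noindent\textbf{Step 2. Below the stopping scale.}
We claim that for large $j$ and all $x\in B_7$,
\begin{gather}
|Df|(B(x,r))\le2\Ll(B(x,r))\qquad\text{for }s(x)\le r\le\ell(x),\label{eq:B1}\\
|\nabla'U(x,s(x))|\le\theta,\qquad D^2_xU(x,s(x))\le\ell(x)^{-1}\mathrm{Id},\label{eq:B2}\\
E\text{ is thick in }Q(x,s(x)).\label{eq:B3}
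\end{gather}
Suppose that one of these fails at points $x_j$ along a subsequence, and put $\ell_j=\ell(x_j)$.
By Step 1, the functions $f_j(x_j+\ell_j\,\cdot)/\ell_j$ form an admissible sequence.
Let $\gamma$ be a limit given by Lemma~\ref{lem:concave}.
For fixed $|t|>3$ the pair $(x_j+t\ell_je_d,\frac23|t|\ell_j)$ is good when $j$ is large.
So a weighted average of $\gamma'$ over $[t-\frac23|t|,t+\frac23|t|]$ lies in $[\frac12,\frac32]$.
Since $\gamma'$ is monotone, letting $t\to\pm\infty$ shows that $\frac12\le\gamma'\le\frac32$ on all of $\R$.

After rescaling, the radii in \eqref{eq:B1}--\eqref{eq:B3} lie in a compact subinterval of $(0,1]$, so we may assume that they converge.
Now \eqref{eq:B1} holds for large $j$ by weak* convergence and $\gamma'\le\frac32$.
The bounds \eqref{eq:B2} hold because mollifications converge in $C^2$ and the limit is a concave function of $x_d$.
Finally, \eqref{eq:B3} holds by $\gamma'\ge\frac12$ and Lemma~\ref{lem:hit}, applied to a cube slightly smaller than the limiting one.
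This contradiction proves the claim.

\medskip\noindent\textbf{Step 3. The Lipschitz approximation.}
Fix $\zeta\in C_c^\infty(B_6)$ equal to $1$ on $B_5$, and $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, both with values in $[0,1]$.
Put
\[
v(x)=\zeta(x)U(x,s(x)),\qquad w=u-v,\qquad h=\chi v.
\]
By \eqref{eq:above} and \eqref{eq:B1}, for $x\in B_7$ and $r\ge s(x)$ we have $|Du|(B(x,r))\lesssim r^d$.
Hence $|\nabla_{x,r}U|\lesssim1$ and $|D^2_{x,r}U|\lesssim1/r$ at these points.
In particular $|U(x,s(x))|\le|U(x,\tau)|+C\tau$ for every fixed $\tau>0$ and large $j$, while $U(\cdot,\tau)\to0$ uniformly on $B_7$.
Together with the chain rule and \eqref{eq:B2}, this gives
\begin{equation}\label{eq:v}
\begin{gathered}
\|v\|_\infty\to0,\qquad\|\nabla v\|_\infty\lesssim1,\\
|\nabla'v|\lesssim\theta\quad\text{and}\quad D^2v\le C\ell^{-1}\mathrm{Id}\quad\text{on }B_5.
\end{gathered}
\end{equation}
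For $x\in B_5$ and $r\ge s(x)$ we have $|U(x,r)-v(x)|\lesssim r$.
So by the Poincar\'e inequality,
\begin{equation}\label{eq:w}
\int_{B(x,r)}|w|+r|Dw|(B(x,r))\lesssim r^{d+1}.
\end{equation}
Define the measure $\kappa=s^{-1}|w|\Ll+|Dw|$ on $B_6$.
By \eqref{eq:w}, $\kappa(B(x,s(x)))\lesssim s(x)^d$ for $x\in B_5$.
Dividing by $s(x)^d$, integrating and using \eqref{eq:fubini}, we get
\begin{equation}\label{eq:kappa}
\kappa(B_4)\lesssim1.
\end{equation}

\medskip\noindent\textbf{Step 4. The upper bound for $\nabla h$.}
All sums in this step are over $r\in\Rr$.
We first prove
\begin{equation}\label{eq:claim}
\int_{B_2}\sum_{r\le\theta}r^{-2}(T_rv)_+^2\lesssim\delta_j+\sqrt\theta.
\end{equation}
Let $x\in B_2$.
For all $a\in\R^d$ we have $v(x+a)-v(x)-a\cdot\nabla v(x)\le C|a|^2/\ell(x)$.
This follows from the Hessian bound in \eqref{eq:v} if $|a|\le\ell(x)/2$, and from the Lipschitz bound otherwise.
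Thus $(T_rv(x))_+\lesssim r^2/\ell(x)$, and the radii $r\le\sqrt\theta\,\ell(x)$ contribute at most $C\theta$ to \eqref{eq:claim}.

Now let $\sqrt\theta\,\ell(x)<r\le\theta$.
Let $m_x$ be the measure on $E\cap Q(x,s(x))$ given by \eqref{eq:B3} and Lemma~\ref{lem:sample}.
The function $T_rv$ is $C$-Lipschitz, and on $E$ it equals $T_rf-T_rw$ because $T_rx_d=0$.
Therefore
\[
T_rv(x)\le\int(T_rf)_+\intd m_x+Ce_r(x),\qquad e_r(x)=s(x)+\int N(x,ry)\intd\mu(y),
\]
where
\[
N(x,a)=s(x)^{-d}\Bigl(\int_{B(x+a,s(x))}|w|+s(x)|Dw|\bigl(B(x+a,s(x))\bigr)\Bigr).
\]
Here we used $N(x,0)\lesssim s(x)$, which is \eqref{eq:w}.
For $p\in Q(x,s(x))$ we have $|Df|(B(p,r))\le|Df|(B(x,2r))\lesssim r^d$.
By Jensen's inequality and \eqref{eq:A3}, the sum of $r^{-2}(\int(T_rf)_+\intd m_x)^2$ over the present radii is thus $\lesssim\delta_j$.
We also have $|T_rv|\lesssim r$, and $\min\{1,b_1+b_2\}^2\le2b_1^2+2b_2$ for $b_1,b_2\ge0$.
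So \eqref{eq:claim} follows once we show
\begin{equation}\label{eq:errors}
\sum_{r\le\theta}\frac1r\int_{X_r}e_r\lesssim\sqrt\theta,\qquad X_r=\{x\in B_2:\sqrt\theta\,\ell(x)<r\}.
\end{equation}

The term $s(x)\le\theta\ell(x)$ contributes $\lesssim\sqrt\theta$, by summing a geometric series.
For $N(x,ry)$ we distinguish three cases.

\emph{Case 1: $r|y|\le1$ and $s(x)\ge s(x+ry)$.}
Then $N(x,ry)\lesssim s(x)$ by \eqref{eq:w}, and we have just treated this term.

\emph{Case 2: $r|y|\le1$ and $s(x)<s(x+ry)$.}
Every $p\in B(x+ry,s(x))$ lies in $B_4$ and satisfies $s(p)\ge s(x)/2$ and $\ell(p)\le r(2\theta^{-1/2}+|y|)$.
In particular,
\[
N(x,ry)\le2s(x)^{-d}\int_{B(x+ry,s(x))}s\intd\kappa.
\]
For fixed $y$ we integrate in $x$ using \eqref{eq:fubini}, and then sum in $r$.
By \eqref{eq:kappa}, the result is at most a constant times
\[
\int_{B_4}s(p)\sum_{r\ge\ell(p)/(2\theta^{-1/2}+|y|)}\frac1r\intd\kappa(p)\lesssim\theta(2\theta^{-1/2}+|y|).
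\]
The integral of this with respect to $\mu$ is $\lesssim\sqrt\theta$.

\emph{Case 3: $r|y|>1$.}
By \eqref{eq:fubini}, \eqref{eq:A1} and \eqref{eq:growth},
\[
\int_{B_2}N(x,ry)\intd x\lesssim\int_{B(ry,3)}|w|+|Dw|(B(ry,3))\lesssim(r|y|)^{d+1}.
\]
This contributes $\lesssim\sum_{r\le\theta}r^d\int|y|^{d+1}\intd\mu\lesssim\theta$.
We have proved \eqref{eq:errors} and \eqref{eq:claim}.

To pass from $v$ to $h$, note that
\[
T_rh-\chi T_rv=vT_r\chi+\int(\chi(\cdot+ry)-\chi)(v(\cdot+ry)-v)\intd\mu(y)
\]
has $L^2$ norm $\lesssim r^2$.
Moreover, by \eqref{eq:v} we have $\sum_{r>\theta}r^{-2}\|T_rh\|_2^2\lesssim\theta^{-2}\|h\|_2^2\to0$ and $\limsup_j\|\nabla'h\|_2\lesssim\theta$.
So \eqref{eq:claim} and Proposition~\ref{prop:LP} give
\begin{equation}\label{eq:upper}
\limsup_{j\to\infty}\|\nabla h\|_2^2\lesssim\sqrt\theta.
\end{equation}

\medskip\noindent\textbf{Step 5. The lower bound for $\nabla h$.}
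Let $x\in B_{1/2}$ and choose a bad pair $(p,r)$ with $2r-|x-p|\ge\ell(x)/2$.
Then $B(p,r)\subset B(x,3r)\subset B_1$, and $s\le\theta\ell\le5\theta r$ on $B(p,r)$.
Since $u=h+w$ on $B_1$, either $\sigma(B(p,r))>\eps r^d$ or
\begin{align*}
\tfrac12<|\partial_dU(p,r)|&\lesssim r^{-d}\int_{B(p,r)}|\nabla h|+r^{-d-1}\int_{B(p,r)}|w|\\
&\lesssim r^{-d}\Bigl(\int_{B(p,r)}|\nabla h|+\theta\kappa(B(p,r))\Bigr).
\end{align*}
Hence the maximal function of the measure $(\eps^{-1}\sigma+|\nabla h|\Ll+\theta\kappa)\mres B_1$ is $\gtrsim1$ on all of $B_{1/2}$.
The weak type $(1,1)$ inequality and \eqref{eq:kappa} imply
\[
1\lesssim\eps+\|\nabla h\|_2+\theta.
\]
Letting $j\to\infty$ and using \eqref{eq:upper}, we get $1\lesssim\theta^{1/4}$.
This is false for small $\theta$.
\end{proof}

\section{Optimality}\label{sec:examples}

In this section we identify a function of $t\in\R$ with the corresponding function of $x_d$.

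\subsection{The rate}\label{sec:smooth}

We use a version of the stopped random walk of Kahane \cite{Kah}, with sines as increments.

\begin{lemma}\label{lem:kahane}
Let $\omega$ be as in Corollary~\ref{cor:rate}, with $\int_0^1\omega(r)^2\intd r/r=\infty$, and let $\mu$ be a kernel with barycenter $b$.
There is a compactly supported $f\in\BV(\R^d)$, H\"older continuous of every order less than one, with $|\Dc f|(B_1)>0$ and
\[
T_rf(x)=rb_d\,\rho(x,r)+O(r\omega(r)),\qquad x\in B_1,\ 0<r\le1.
\]
Here $\rho(x,r)\to\infty$ as $r\to0$ for $|\Dc f|$-a.e.\ $x\in B_1$.
\end{lemma}

\begin{proof}
Put $a_n=\omega(2^{-n})$, so that $\sum a_n^2=\infty$.
Let $\rho_0=1$.
On each dyadic interval of length $2^{-n}$ on which $\rho_n\ge a_n$, set $\rho_{n+1}(t)=\rho_n(t)+a_n\sin(2\pi2^nt)$.
Elsewhere set $\rho_{n+1}=\rho_n$.
Then $\rho_n\ge0$, and $\rho_n$ has Lipschitz constant $\lesssim2^na_n$.
The functions $g_n(t)=\int_0^t(\rho_{n+1}-\rho_n)$ vanish on $2^{-n}\Z$ and satisfy $|g_n|\le2^{-n}a_n$, $|g_n'|\le a_n$ and $|g_n''|\lesssim2^na_n$.
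So $\gamma(t)=t+\sum_ng_n(t)$ is nondecreasing and locally H\"older continuous of every order less than one, and $\gamma(1)-\gamma(0)=1$.
On each dyadic interval $I$ of length $2^{-n}$ we have $\rho_n=2^nD\gamma(I)+O(a_n)$.

Suppose $0<\gamma'(t)<\infty$.
Then $\rho_n(t)\to\gamma'(t)$, and for all large $n$ the sine is added on the interval containing $t$.
So $\sum a_n\sin(2\pi2^nt)$ converges.
But a lacunary series with $\sum a_n^2=\infty$ diverges almost everywhere \cite[Chapter V, \S6]{Zyg}.
Thus $D\gamma$ is singular, and $\rho_n\to\infty$ $D\gamma$-almost everywhere.

Let $n$ be minimal with $2^{-n}\le r$.
Taylor's formula for $g_k$ with $k<n$, and the uniform bound for $k\ge n$, give
\[
|T_r\gamma-rb_d\rho_n|\lesssim\sum_{k<n}r^22^ka_k+\sum_{k\ge n}2^{-k}a_k\lesssim r\omega(r).
\]
Take $f=\chi\gamma$, where $\chi\in C_c^\infty(\R^d)$ equals $1$ on $B_2$.
On $B_1$ the cutoff changes $T_r\gamma$ by $O(r^2)$.
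\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Suppose that the integral is finite.
Then the series \eqref{eq:main} with $r_k=2^{-k}$ converges wherever \eqref{eq:infdens} holds and the upper limit is less than $\infty$.
By Theorem~\ref{thm:main}, this is a $|\Dc f|$-null set.
If the integral is infinite, apply Lemma~\ref{lem:kahane} with $b=0$.
For $\omega(r)=(\log(e/r))^{-1/2}$ the quotients in \eqref{eq:main} are $O(k^{-1/2})$ at $|\Dc f|$-a.e.\ point of $B_1$, which proves the last assertion.
\end{proof}

\subsection{Kernels and radii}

\begin{lemma}\label{lem:gaps}
Let $\mu$ be a balanced kernel with $\widehat\mu\to0$ at infinity, and suppose that $\Rr$ does not have bounded gaps.
Then there are a continuous compactly supported $\gamma\in\BV(\R)$, a compact null set $E$ with $D\gamma(E)>0$, and $c_0>0$ such that $T_r\gamma\le-c_0r^2$ on $E$ for all small $r\in\Rr$.
\end{lemma}

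\begin{proof}
Let $0<\eta<1$.
Choose a smooth $1$-periodic $g$ of mean zero such that $1+g'\ge0$, $\int_{1/2}^1(1+g')<\eta$, and $1+g'>0>g''$ on $[0,\frac12]$.
Choose a smooth $1$-periodic $\beta$ of mean zero that equals a positive constant on $[\eta,1]$ and satisfies $\int_0^1|\beta'|<\eta$.
For a large integer $N$ put
\[
p(t)=\beta(t)+g(Nt)/N,\qquad G=([\eta,1]+\Z)\cap N^{-1}([0,\tfrac12]+\Z).
\]
Then $G$ fills at most half of each period, and
\begin{equation}\label{eq:block}
p>0,\quad1+p'>0,\quad p''<0\quad\text{on }G,\qquad\int_{[0,1]\setminus G}|1+p'|<4\eta.
\end{equation}

Let $\zeta\in C_c^\infty(\R)$ and $q(t)=s\zeta(t)p(t/s)$.
As $s\to0$ and $L\to\infty$ we have, uniformly in $t$ and $r$,
\begin{equation}\label{eq:regimes}
\begin{aligned}
sr^{-2}T_rq(t)&=\tfrac12\zeta(t)p''(t/s)\textstyle\int y_d^2\intd\mu+o(1)&&\text{for }r\le s/L,\\
s^{-1}T_rq(t)&=-\zeta(t)p(t/s)+o(1)&&\text{for }r\ge Ls.
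\end{aligned}
\end{equation}
The first line is Taylor's formula, since $sq''=\zeta p''(\cdot/s)+O(s)$ is bounded and $O(1/s)$-Lipschitz.
For the second, recall that $p$ has mean zero.
So the Fourier transform of $q/s$ is bounded in $L^1$, and its mass on $\{|\xi|\le1/s\}$ tends to zero.
For the remaining frequencies, $\widehat\mu(r\xi e_d)$ is uniformly small.
By assumption, we can take $s$ arbitrarily small and $L$ arbitrarily large with $\Rr\cap[s/L,Ls]=\emptyset$.

Start with $E_0=[0,1]$ and $\gamma_0\in C_c^\infty(\R)$ such that $\gamma_0'>0>\gamma_0''$ on $E_0$ and $\gamma_0(1)-\gamma_0(0)=1$.
Then $T_r\gamma_0\le-c_0r^2$ on $E_0$ for small $r$.
Suppose that $E_n$ is a finite union of compact intervals on which $\gamma_n'>0$.
Let $\zeta$ be the product of $\gamma_n'$ and a cutoff with values in $[0,1]$ that equals $1$ near $E_n$.
Put $\gamma_{n+1}=\gamma_n+q$ and $E_{n+1}=E_n\cap sG$, so that
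\[
\gamma_{n+1}'=\gamma_n'+\zeta p'(\cdot/s)+O(s).
\]
Choose first $\eta$ small, then the support of the cutoff close to $E_n$, and then $s$ and $L$.
By \eqref{eq:block} and \eqref{eq:regimes}, we can arrange that $\gamma_{n+1}'>0$ and $T_rq<0$ on $E_{n+1}$ for all $r\in\Rr$, that $\Ll(E_{n+1})\le\frac23\Ll(E_n)$, and that
\[
\|q\|_\infty+\int_{\R\setminus E_n}|q'|+\int_{E_n\setminus E_{n+1}}|\gamma_{n+1}'|\le2^{-n-4}.
\]
Then $\gamma_n$ converges uniformly to a compactly supported $\gamma$, and $T_r\gamma\le T_r\gamma_0$ on the null set $E=\bigcap_nE_n$ for all $r\in\Rr$.
The integrals $\int_{\R\setminus E_n}|\gamma_n'|$ are bounded.
So are the integrals $\int_{E_n}|\gamma_n'|$, because $\int\gamma_n'=0$ and $\gamma_n'>0$ on $E_n$.
Thus $\gamma\in\BV(\R)$.
Finally, $\int_{[0,1]\setminus E_n}|\gamma_n'|\le\frac18$.
Lower semicontinuity on the open sets $(0,1)\setminus E_m$ gives $|D\gamma|((0,1)\setminus E)\le\frac18$.
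As $\gamma(1)-\gamma(0)\ge\frac34$, we conclude that $D\gamma(E)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Sufficiency follows from Theorem~\ref{thm:main}.
For necessity, fix $\chi\in C_c^\infty(\R^{d-1})$ with $0\le\chi\le1$ and $\chi(z)=1$ for $|z|\le2$.

Suppose first that $\mu$ has barycenter zero but is not balanced.
After a rotation it is supported in $\{y_d=0\}$.
Let $f(z,t)=\chi(z)\gamma(t)$, where $\gamma\ge0$ is any continuous compactly supported BV function with $\Dc\gamma\ne0$.
Then $T_rf(z,t)\le0$ for all $r$ whenever $|z|\le2$, so \eqref{eq:P} fails.

If the barycenter $b$ is nonzero, rotate so that $b_d<0$ and take $f$ from Lemma~\ref{lem:kahane}.
In the situation of Lemma~\ref{lem:gaps} take $f(z,t)=\chi(z)\gamma(t)$.
For $|z|\le1$ the cutoff changes $T_r\gamma$ by $O(\mu(\{|y|\ge1/r\}))=o(r^2)$.
In both cases we obtain $R>0$ and a set $F$ with $|\Dc f|(F)>0$ on which $T_rf\le0$ for all $r\in\Rr\cap(0,R)$.

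It remains to treat the larger radii.
Since $\mu\ne\delta_0$, there is $\tau>0$ with $\mu(\{|y|>3\tau/R\})>0$, and we may assume that $F\subset B(x_0,\tau)$ for some $x_0$.
Choose $\psi\in C_c^\infty(\R^d)$ with $0\le\psi\le1$ that equals $1$ on $B(x_0,\tau)$, is at most $\frac12$ outside $B(x_0,2\tau)$, and is positive on the support of $f$.
On $F$ we have $T_r\psi\le0$ for all $r$, and $T_r\psi\le-\frac12\mu(\{|y|>3\tau/R\})$ for $r\ge R$.
For large $N$ the function $f+N\psi$ is therefore nonnegative and violates \eqref{eq:P}.
\end{proof}

\section{The Poisson kernel}\label{sec:poisson}

In this section $\Rr=\{2^k:k\in\Z\}$, and $\M\beta$ is the centered maximal function of the variation of a measure $\beta$.
Every $f\in\BV(\R^d)$ differs by a constant from a function in $L^{d/(d-1)}$, so the semigroups in Theorem~\ref{thm:poisson} are defined on $f$.
For a measurable function $g$ put
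\[
[g]\coloneqq\limsup_{\lambda\to\infty}\lambda\Ll(\{|g|>\lambda\}).
\]
If a sublinear operator $S$ is bounded on $L^2$ and from finite measures to weak $L^1$, then
\begin{equation}\label{eq:tail}
[S\beta]\lesssim\|\beta\sing\|.
\end{equation}
Indeed, the absolutely continuous part of $\beta$ is an $L^2$ function up to an arbitrarily small error in $L^1$.

\subsection{Reduction to lines}

Let $P^1_r$ be the one-dimensional Poisson semigroup acting in the variable $x_d$.

\begin{lemma}\label{lem:W}
Let $f\in\BV(\R^d)$ have compact support.
Then the function $Wf=\sup_{r\in\Rr}r^{-1}|P_rf-P_r^1f|$ satisfies $[Wf]\lesssim\|(D'f)\sing\|$.
\end{lemma}

\begin{proof}
We may assume $d\ge2$.
The last marginal of the kernel $c_dr(r^2+|y|^2)^{-(d+1)/2}$ of $P_r$ is the kernel of $P_r^1$.
Integrating the gradient along the segment from $x+y_de_d$ to $x+y$, we find that $r^{-1}(P_rf-P_r^1f)=-k_r*D'f$, where
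\[
k_r(y)=c_d\frac{y'}{|y'|^{d-1}}\int_{|y'|}^\infty\frac{s^{d-2}\intd s}{(r^2+s^2+y_d^2)^{(d+1)/2}}.
\]
For $y'\ne0$ we have $|k_r(y)|\lesssim|y'|^{2-d}(r+|y|)^{-2}$ and $|\nabla k_r(y)|\lesssim|y'|^{1-d}|y|^{-2}$.
In particular $k_r\in L^q$ for $q>1$ close to $1$.
Use the first bound where $|y'|\le2|a|$ and the second elsewhere.
For $R\ge2|a|$ this gives
\[
\int_{R\le|y|\le2R}\sup_r|k_r(y+a)-k_r(y)|\intd y\lesssim\frac{|a|}R\log\frac R{|a|}.
\]
Summing over dyadic $R$, we see that the $\ell^\infty$-valued kernel $(k_r)$ satisfies H\"ormander's condition.

By symmetry, $\widehat{k_r}(\xi)$ is parallel to $\xi'$.
Since $-i\xi'\cdot\widehat{k_r}(\xi)=(e^{-r|\xi|}-e^{-r|\xi_d|})/r$, it follows that
\[
\widehat{k_r}(\xi)=\frac{-i\xi'}{|\xi|+|\xi_d|}\int_0^1e^{-r\tau|\xi|}e^{-r(1-\tau)|\xi_d|}\intd\tau.
\]
The first factor is bounded and does not depend on $r$.
So $F\mapsto\sup_r|k_r*F|$ is bounded on $L^2$ by the maximal theorems for $P_r$ and $P_r^1$.
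The vector-valued Calder\'on--Zygmund theorem \cite[Theorem 5.6.1]{Gra} now gives weak type $(1,1)$, uniformly over finite sets of radii.
This extends to measures by mollification, and to all of $\Rr$ by monotone convergence.
We conclude by \eqref{eq:tail}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poisson}}

For a finite measure $\nu$ on $\R$ put
\[
H\nu(t)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{\intd\nu(s)}{s-t},\qquad H_r\nu(t)=\frac1{\pi r}\int\arctan\Bigl(\frac r{s-t}\Bigr)\intd\nu(s).
\]
Then $r^{-1}(P_r^1g-g)=H_r(Dg)$ a.e.\ for $g\in\BV(\R)$.
The operator $H^*\nu=\sup_r|H_r\nu|$ is dominated by the maximal Hilbert transform plus $C\M\nu$, so \eqref{eq:tail} applies to it.
We also use Boole's identity, in its form for singular measures, see \cite{PSZ}: if $\nu\ge0$ is singular, then
\begin{equation}\label{eq:boole}
\lambda\Ll(\{H\nu>\lambda\})=\|\nu\|/\pi\qquad\text{for all }\lambda>0.
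\end{equation}

\begin{proof}[Proof of \eqref{eq:poisson}]
Suppose that \eqref{eq:poisson} fails.
Then there are $N>0$ and a compact Lebesgue null set $E\subset\R^d\setminus S_f$ with $|Df|(E)>0$, on which $f^*$ is bounded and
\begin{equation}\label{eq:N}
P_rf-f^*\le Nr\qquad\text{for all }r\in\Rr.
\end{equation}
Let $\eps>0$ and rotate so that \eqref{eq:density} holds.
Intersect $E$ with a small closed ball around $x_0$.
Multiply $f$ by a smooth cutoff with values in $[0,1]$ that equals $1$ near this ball and is supported in a slightly larger one.
The discarded part of $f$ vanishes near the new set $E$, so \eqref{eq:N} persists with a larger $N$.
After normalizing, we may thus assume that $f$ has compact support and that
\[
|Df|(E)=1,\qquad\|\sigma\sing\|\le\eps,\qquad\text{where }\sigma=\sigma(f,E).
\]
Let $E_z=\{t:(z,t)\in E\}$, $\nu_z=(Df_z)_+\mres E_z$ and $\beta_z=Df_z-\nu_z$.
For almost every $z$ the measure $\nu_z$ is singular.
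By the definition of $\sigma$ and \eqref{eq:sigma},
\begin{equation}\label{eq:masses}
1-\eps\le\int\|\nu_z\|\intd z\le1,\qquad\int\|\beta_z\sing\|\intd z\le\eps.
\end{equation}

Let $0<\theta<1$.
We claim that for almost every $x=(z,t)$,
\begin{equation}\label{eq:pointwise}
H\nu_z(t)\le N+C\theta^2\M\nu_z(t)+C_\theta\bigl(\M\beta_z(t)+\M\sigma(x)\bigr)+H^*\beta_z(t)+Wf(x).
\end{equation}
We may assume $t\notin E_z$.
If $E_z$ has no point to the right of $t$, then $H\nu_z(t)\le0$.
Otherwise let $b$ be the first such point, and choose $r\in\Rr$ with $\theta(b-t)/2\le r\le\theta(b-t)$.
The difference $1/s-r^{-1}\arctan(r/s)$ is negative for $s<0$ and at most $r^2/s^3$ for $s>0$.
Since $\nu_z([t,b))=0$, we get
\[
H\nu_z(t)\le H_r\nu_z(t)+C\theta^2\M\nu_z(t).
\]
Next,
\[
H_r\nu_z(t)\le r^{-1}(P_rf-f^*)(x)+Wf(x)+H^*\beta_z(t).
\]
Finally we compare $x$ with $(z,b)$, where \eqref{eq:N} holds and $Df_z$ has no atom.
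As $\partial_dP_rf\ge-P_r\sigma$,
\begin{align*}
(P_rf-f^*)(x)&\le Nr+|\beta_z|([t,b))+\int_t^bP_r\sigma(z,s)\intd s\\
&\le Nr+C_\theta r\bigl(\M\beta_z(t)+\M\sigma(x)\bigr).
\end{align*}
This proves \eqref{eq:pointwise}.

Now compare the measures of the sets where the two sides of \eqref{eq:pointwise} exceed $\lambda$, and let $\lambda\to\infty$.
On the left we use \eqref{eq:boole}.
On the right we use \eqref{eq:tail} and Lemma~\ref{lem:W}.
For the one-dimensional operators, the weak type bounds justify taking the upper limit inside the integral over $z$.
With \eqref{eq:masses} we arrive at
\[
1-\eps\le C\theta^2+C_\theta\eps,
\]
where the constants do not depend on $f$, $N$ or $\eps$.
Choosing first $\theta$ and then $\eps$ small gives a contradiction.
\end{proof}

\begin{proof}[Proof of the second assertion]
Write $S_t=e^{-t(-\Delta)^{\alpha/2}}$.
The case $\alpha=1$ follows from \eqref{eq:poisson}.
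For $1<\alpha\le2$, subordination gives $P_r=\int_0^\infty S_t\intd\eta_r(t)$, where $\eta_r$ is the probability measure with Laplace transform $e^{-r\lambda^{1/\alpha}}$.
Taking $\lambda=1$ shows that $(1-e^{-R})\eta_r([R,\infty))\le r$.
The functions $S_tf$, $t\ge R$, are uniformly bounded.
Thus, if $S_tf(x)\le f^*(x)<\infty$ for all $t<R$, then $P_rf(x)-f^*(x)\le C_xr$ for all $r$.
By \eqref{eq:poisson} this happens only on a $|\Dc f|$-null set.

Let $\alpha<1$.
The kernel of $S_t$ is comparable to $t(t^{1/\alpha}+|y|)^{-d-\alpha}$, see \cite{BG}.
Let $f$ be a function from Lemma~\ref{lem:kahane}.
It is bounded and H\"older continuous of an order greater than $\alpha$, so $|S_tf-f|\lesssim\min\{t,1\}$.
Let $\chi\in C_c^\infty(\R^d)$ satisfy $0\le\chi\le1$ and equal $1$ on the support of $f$.
On this support, $\chi-S_t\chi\gtrsim\min\{t,1\}$.
For large $N$ the function $g=f+N\chi$ therefore satisfies $S_tg\le g$ on the support of $f$ for all $t>0$.
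This set carries $\Dc g=\Dc f\ne0$.
\end{proof}

\end{document}
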